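\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ind}{\mathbf 1}
\newcommand{\re}{\mathbb R}
\newcommand{\ep}{\mathbb P}
\newcommand{\ball}{\mathbb B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cS}{\mathcal S}

\title{Limiting distributions for change-plane regression with ties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Limit theory for the least squares change-plane estimator has relied on the limiting objective function having a single minimizing level set. This fails when only a treatment effect changes across the plane, and it can fail for discrete outcomes. We remove the requirement, together with boundedness of the covariates and independence between errors and covariates. The estimator behaves as if the regression parameters were fixed at an independent Gaussian perturbation of their true value. From this we obtain the limiting distributions of the mean-midpoint and mode-midpoint estimators under a non-oscillation condition that permits discrete covariates and outcomes. The change-plane and regression estimators need not be asymptotically independent. Our condition on the jump is necessary for the $n$-rate, and without the non-oscillation condition there may be no limit.
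\end{abstract}

\noindent\textbf{MSC:} Primary 62F12; secondary 62F40, 62J05.\\
\textbf{Keywords:} Change-plane, compound Poisson field, latent subgroup analysis, M-estimation.

\section{Introduction}

Change-plane regression fits one linear model on each side of an unknown hyperplane. It is used to find subgroups that respond differently to a treatment, and to describe regimes in economic and environmental data. Three features are routine in such applications. Some of the covariates that define the plane are categorical. The outcome may be binary or a count. And it may be that only the treatment effect differs between the subgroups, as in \citet{fan}, so that the regression function has no jump in the control arm.

Each of these features can produce ties. The least squares objective is piecewise constant in the change-plane parameter, and at scale $1/n$ it converges to a compound Poisson field. Control patients contribute jumps of size zero to this field, and discrete outcomes contribute jumps that can cancel. The field may then have several minimizing level sets, and it does not determine which one the estimator approaches. Categorical covariates cause a second kind of tie: within one level set, the widest margin can be attained on a whole face.

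For a scalar change-point, the $n$-rate and the compound Poisson limit are classical \citep{chan}, and \citet{ch} developed point process methods for boundaries that depend on covariates. Non-unique minimizers have been handled by extending the argmax theorem. \citet{seijo} treat the smallest argmax of a process that is flat between its jumps. \citet{ferger} allows an arbitrary limiting set of minimizers and bounds the distribution of an estimator by the capacity functional of that set. Such a bound does not identify the limit when distinct level sets are tied.

For change-planes, much of the literature smooths the indicator \citep{seolinton,ohnishi} or lets the jump shrink \citep{lee}. With a fixed jump and no smoothing, \citet{yufan} derived the limit of the centroid of the minimizing set. \citet{yanchen} extended this to two planes and mixing data. They assume eighth conditional moments, compact support for all but one change-plane covariate, and a bounded conditional density for the jumps of the field.

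The closest work is that of \citet{kang}, who introduced the mean-midpoint and the mode-midpoint of the minimizing level set. Their Theorems 5.2 and 5.3 give the limits of these estimators and show that they are asymptotically independent of the regression estimators. They assume bounded covariates, continuous errors independent of the covariates, and a jump that is nonzero with probability one on the plane. For the mode-midpoint they also need continuous change-plane covariates. To our knowledge, no limiting distribution has been available in the presence of either kind of tie.

We extend both theorems to these cases, with unbounded covariates and with heteroscedastic or discrete errors. We ask only that the part of the plane where the regression function jumps affinely spans the plane, which is necessary for the $n$-rate (Theorem~\ref{t:nec}). The key step is Theorem~\ref{t:approx}. In total variation, the set of least squares change-planes is asymptotically the one obtained by fixing the regression parameters at $\zeta_0+W/\sqrt n$, where $\zeta_0$ is the true value and $W$ is an independent Gaussian vector. The perturbation matters because it can decide the ties. Theorems~\ref{t:mean} and~\ref{t:mode} give the resulting limits for designs that do not oscillate at the plane. Theorem~\ref{t:sharp} shows that asymptotic independence can fail, and that oscillating designs can have no limit. Resolving a degenerate minimization by a lower order term is a familiar idea in M-estimation \citep{radchenko} and in linear programming \citep{mm}; here it is applied to a random arrangement of hyperplanes.

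Section~\ref{s:model} gives the model and Section~\ref{s:est} the estimators. Rates are obtained in Section~\ref{s:rate} and limiting distributions in Section~\ref{s:weak}. Section~\ref{s:inf} treats inference, Section~\ref{s:ex} contains examples and counterexamples, and Section~\ref{s:disc} concludes. Supporting proofs are in the appendices.

\section{Data and model}\label{s:model}

We observe $n$ i.i.d.\ copies of $(Y,Z,X)\in\re\times\re^d\times\re^p$, with
\[
Y=\mu_{\theta_0}+\epsilon,\qquad
\mu_\theta=\beta'Z\,\ind\{\omega'X\le\gamma\}+\delta'Z\,\ind\{\omega'X>\gamma\}.
\]
Here $\zeta=(\beta,\delta)\in\re^{2d}$, $\phi=(\omega,\gamma)\in S^{p-1}\times\re$ and $\theta=(\zeta,\phi)$. Put
\[
U=\omega_0'X-\gamma_0,\quad \Delta=(\beta_0-\delta_0)'Z,\quad
N=1+\|X\|,\quad F=1+\|Z\|^2+|\epsilon|\,\|Z\|.
\]
By \emph{the plane} we mean $\{x:\omega_0'x=\gamma_0\}$. Our standing conditions are the following.

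\begin{itemize}
\item[A1.] $E(\epsilon\mid X,Z)=0$ and $E\{(1+\epsilon^2)(1+\|Z\|^2)\}<\infty$. The matrices $E[\epsilon^2ZZ'\ind\{U\le0\}]$ and $E[\epsilon^2ZZ'\ind\{U>0\}]$ are nonsingular.
\item[A2.] Near zero, $U$ has a density $f$ that is continuous at zero, with $f_0=f(0)>0$. The law $G_u$ of $(X,Z,Y)$ given $U=u$ has weak limits $G_\pm$ as $u\to0\pm$. These limits have the same $(X,Z)$-marginal $G$.
\item[A3.] The function $H(x,y)=\sup_{r>0}r^{-1}P\{|U|\le r,\,F>x,\,N>y\}$ is integrable over $(0,\infty)^2$.
\item[A4.] $G\{\Delta\ne0\}>0$, and under $G(\cdot\mid\Delta\ne0)$ the vector $X$ is not concentrated on a proper affine subspace of the plane.
\end{itemize}
Under $G_-$ and $G_+$, the error $\epsilon$ means $Y-\beta_0'Z$ and $Y-\delta_0'Z$, respectively. Some results use one of two further conditions.
\begin{itemize}
\item[A4$'$.] A4 holds, and under $G$ the law of $X$ gives no mass to any proper affine subspace of the plane.
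\item[A5.] For small $u\ne0$, $G_u$ is the law of $(x,z,y)(u,V)$ with $V\sim\nu_u$. Here $\nu_u$ is a probability kernel to a standard Borel space, and the map $(x,z,y)$ is jointly measurable. As $u\to0\pm$, $\nu_u\to\nu_\pm$ in total variation. For each $v$, the function $u\mapsto(x,z,y)(u,v)$ is definable and has finite one-sided limits at zero.
\end{itemize}

\emph{Definable} means definable, with real parameters, in the o-minimal structure $\re_{\mathrm{an},\exp}$ \citep{vdm}. This class contains piecewise polynomials, real powers, logarithms, exponentials, and analytic functions restricted to compact intervals. It is closed under algebraic operations, composition, finite maxima and taking a unique maximizer. We use one further fact, the monotonicity theorem \citep[Chapter 3]{vdd}: a definable real function on $(0,t_0)$ is monotone on some interval $(0,t_1)$. Hence its sign is eventually constant as $t\downarrow0$, and it converges if it is bounded.

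Condition A5 thus rules out oscillation at the plane. For a typical design, suppose that the first coordinate $\omega_{01}$ of $\omega_0$ is nonzero. Let $V$ consist of all covariates other than the first coordinate of $X$, together with either $Y$ or $\epsilon$. Suppose that $Z$ is a piecewise polynomial in that coordinate given $V$. Suppose also that the law of $V$ given $U=u$ has a density, with respect to some fixed measure, that converges to a probability density as $u\to0\pm$. Then A5 holds by Scheff\'e's lemma, and
\begin{equation}\label{e:affine}
x(u,v)=x(0\pm,v)+ue
\end{equation}
with $e=(1/\omega_{01},0,\dots,0)'$. Any component of $V$ may be discrete.

Condition A3 is a first moment condition near the plane. By Markov's inequality, it holds under A2 if $E(FN)<\infty$ and $E\{(FN)^{1+a}\mid U=u\}$ is bounded near $u=0$ for some $a>0$. Condition A4 allows the jump to vanish with any probability less than one.

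Conditions C1--C5 of \citet{kang} imply A1--A4. They require, in addition, that $X$ and $Z$ be bounded, that $\epsilon$ be continuous and independent of $(X,Z)$, and that $G\{\Delta=0\}=0$. Adding their Condition C3$'$, which we read as the existence of a density on the plane, gives A4$'$.

\section{Estimation}\label{s:est}

We minimize $M_n(\theta)=\ep_n(Y-\mu_\theta)^2$ over all $\theta$. Relabeling the subgroups turns $\theta_0$ into $\theta_0^\dagger=(\delta_0,\beta_0,-\omega_0,-\gamma_0)$, and every fit can be written with either labeling. We keep the minimizers that are closer to $\theta_0$ than to $\theta_0^\dagger$. \citet{kang} also constrain $\gamma$ and the subgroup Gram matrices. Under their conditions, Theorem~\ref{t:cons} shows that these constraints are inactive with probability tending to one.

A \emph{level set} consists of all $\phi$ that give the same values of $\ind\{\omega'X_i\le\gamma\}$, $1\le i\le n$. Let $\cF_n$ be the family of minimizing level sets. It may have several members, so we draw $\Phi_n$ uniformly from it and let $\tilde\zeta_n$ be the corresponding least squares coefficients. Let $C_R(\omega)$ be the length of the interval $\{\gamma:(\omega,\gamma)\in\Phi_n\}$. Following \citet{kang}, define the unit vectors
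\[
\hat\omega_n\propto\int_{S^{p-1}}\omega\,C_R(\omega)\,d\omega,\qquad
\check\omega_n=\arg\max_\omega C_R(\omega),
\]
and let $\hat\gamma_n$ and $\check\gamma_n$ be the centers of the corresponding intervals. Then $\hat\phi_n=(\hat\omega_n,\hat\gamma_n)$ is the \emph{mean-midpoint} and $\check\phi_n=(\check\omega_n,\check\gamma_n)$ is the \emph{mode-midpoint}. They may be defined arbitrarily when a subgroup is empty.

We work in local coordinates. Fix $e\in\re^p$ with $\omega_0'e=1$, and a $p\times(p-1)$ matrix $B$ whose columns are an orthonormal basis of $e^\perp$. For $g=(g_1,g_2)\in\re^{p-1}\times\re$ put
\[
\phi(g)=\frac{(\omega_0+Bg_1,\ \gamma_0+g_2)}{\|\omega_0+Bg_1\|},\qquad R=(-B'X,\,1)\in\re^p.
\]
The map $g\mapsto\phi(g)$ is a diffeomorphism onto a neighborhood of $\phi_0$, with derivative
\[
Lg=(Bg_1,g_2)-(\omega_0'Bg_1)\,\phi_0
\]
at zero. The choice $e=\omega_0$ gives the coordinates of \citet{kang}. At $\phi(g)$ the first subgroup is $\{U\le g'R\}$. Define
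\begin{align}
J(g)&=\ind\{U\le g'R\}-\ind\{U\le0\},\nonumber\\
\ell_\zeta(z,y)&=(y-\beta'z)^2-(y-\delta'z)^2=(\delta-\beta)'z\,\{2y-(\beta+\delta)'z\}.\label{e:ell}
\end{align}
Then
\begin{equation}\label{e:Qn}
Q_n(g;\zeta)\equiv n\{M_n(\zeta,\phi(g/n))-M_n(\zeta,\phi_0)\}=\sum_{i=1}^nJ_i(g/n)\,\ell_\zeta(Z_i,Y_i).
\end{equation}
We identify a level set near $\phi_0$ with the set of $g$ for which $\phi(g/n)$ belongs to it. It is then a convex set cut out by the hyperplanes $\{g:g'R_i=nU_i\}$. Write $\ball_k=\{g:\|g\|\le k\}$, and note that $\|R\|\le N$.

\section{Consistency and rates of convergence}\label{s:rate}

The first theorem is proved in Appendix~\ref{a:rate}. It needs no separate identifiability condition.

\begin{theorem}[Consistency]\label{t:cons}
Assume A1, A2 and A4. For any nonnegative $\kappa_n=o_P(1)$,
\[
\sup\bigl\{\|\theta-\theta_0\|\wedge\|\theta-\theta_0^\dagger\|:\ M_n(\theta)\le M_n(\theta_0)+\kappa_n\bigr\}=o_P(1).
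\]
\end{theorem}

Let $\Gamma_-=E[ZZ'\ind\{U\le0\}]$, $\Gamma_+=E[ZZ'\ind\{U>0\}]$ and
\[
S=\bigl(\Gamma_-^{-1}Z\epsilon\,\ind\{U\le0\},\ \Gamma_+^{-1}Z\epsilon\,\ind\{U>0\}\bigr).
\]
Let $W=(W_1,W_2)$ be a centered Gaussian vector with the covariance of $S$. This covariance is nonsingular by A1.

\begin{theorem}[Rates of convergence]\label{t:rate}
Assume A1--A4. There are $c,\rho>0$ such that
\begin{equation}\label{e:coercive}
\lim_{k\to\infty}\inf_nP\bigl\{Q_n(g;\zeta)\ge c\|g\|\text{ whenever }k\le\|g\|\le n\rho,\ \|\zeta-\zeta_0\|\le\rho\bigr\}=1.
\end{equation}
Uniformly over the minimizers $(\tilde\zeta,\tilde\phi)$, we have $n\|\tilde\phi-\phi_0\|=O_P(1)$ and
\begin{equation}\label{e:linear}
\sqrt n(\tilde\zeta-\zeta_0)=n^{-1/2}\sum_{i=1}^nS_i+o_P(1).
\end{equation}
\end{theorem}

The proof uses two propositions, both proved in Appendix~\ref{a:rate}. The symbol $\lesssim$ denotes inequality up to a constant that depends only on the model.

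\begin{proposition}\label{p:drift}
Under A1, A2 and A4, there is $c>0$ such that $E[J(g)\ell_{\zeta_0}]\ge3c\|g\|$ for all small $g$.
\end{proposition}

\begin{proposition}\label{p:lln}
Under A3, $E[F\ind\{|U|\le rN\}]\lesssim r$ for all $r>0$. Moreover, if $|h|\lesssim F$, then for every $\eta>0$,
\[
\lim_{k\to\infty}\sup_nP\Bigl\{\sup_{\|g\|\ge k/n}\frac{|(\ep_n-P)\,hJ(g)|}{\|g\|}>\eta\Bigr\}=0.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:rate}]
We have $|\ell_{\zeta_0}|\lesssim F$, and $|\ell_\zeta-\ell_{\zeta_0}|\lesssim\|\zeta-\zeta_0\|F$ for $\|\zeta-\zeta_0\|\le1$. Apply Proposition~\ref{p:lln} with $h=\ell_{\zeta_0}$ and with $h=F\,\mathrm{sgn}(U)$. With probability tending to one as $k\to\infty$, uniformly in $n$,
\[
\ep_n[J(g)\ell_{\zeta_0}]\ge2c\|g\|\quad\text{and}\quad \ep_n[F|J(g)|]\lesssim\|g\|
\]
for all small $g$ with $\|g\|\ge k/n$. Taking $\rho$ small gives (\ref{e:coercive}).

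Every minimizer has $Q_n\le0$, so Theorem~\ref{t:cons} and (\ref{e:coercive}) give the $n$-rate. For $\|g\|\le k$, the sums in the normal equations at $\phi(g/n)$ differ from those at $\phi_0$ by at most a constant times $\sum_iF_i\ind\{n|U_i|\le kN_i\}$. This is $O_P(1)$ by Proposition~\ref{p:lln}. Hence (\ref{e:linear}) follows from the expansion of ordinary least squares in the two true subgroups.
\end{proof}

Condition A4 says that $G\{\Delta\,a'R\ne0\}>0$ for every $a\ne0$. The next theorem, proved in Appendix~\ref{a:nec}, shows that it cannot be weakened, even for independent errors. Its second part refers to the condition
\begin{equation}\label{e:holder}
G\{Z=0\}=0,\qquad z(u,v)=z(0\pm,v)+o(|u|^{1/2})\quad\text{for each $v$, as }u\to0\pm.
\end{equation}
This holds for piecewise polynomial regressors that include an intercept.

\begin{theorem}[Necessity of A4]\label{t:nec}
Assume A1--A3, with $\epsilon$ independent of $(X,Z)$. Suppose that $G\{\Delta\,a'R\ne0\}=0$ for some $a\ne0$.
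\begin{enumerate}
\item If $\epsilon$ has a density, then for every $k$ the laws of the sample under $(\zeta_0,\phi_0)$ and $(\zeta_0,\phi(ka/n))$ are at total variation distance $o(1)$. Hence no estimator has rate $n$ uniformly over a neighborhood of $\phi_0$.
\item If A5 and (\ref{e:holder}) hold, then for every $k$ the probability that some minimizing level set lies in $\ball_k$ tends to zero.
\end{enumerate}
\end{theorem}

\section{Weak convergence}\label{s:weak}

Let $(u_j)$ be the points of a Poisson process on $\re$ with intensity $f_0$. Attach to them independent marks $(x_j,z_j,y_j)$, with law $G_-$ or $G_+$ according to the sign of $u_j$. Under A5, do this by drawing $v_j\sim\nu_\pm$ and setting $(x_j,z_j,y_j)=(x,z,y)(0\pm,v_j)$. Write $r_j$, $\Delta_j$ and $\epsilon_j$ for the values of $R$, $\Delta$ and $\epsilon$ at the $j$th mark. Take $W$ independent of this process and of the data. Define
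\[
I_j(g)=\ind\{u_j\le g'r_j\}-\ind\{u_j\le0\},\qquad Q_0(g)=\sum_jI_j(g)\,\ell_{\zeta_0}(z_j,y_j).
\]
The hyperplanes $\{g:g'r_j=u_j\}$ divide $\re^p$ into closed convex \emph{cells}. The value of a field on a cell means its value on the interior. Let $\cF_0$ be the family of cells on which $Q_0$ is smallest.

For a bounded convex set $C$, let $\tau_C(g_1)$ and $m_C(g_1)$ be the length and the center of the section $\{g_2:(g_1,g_2)\in C\}$. The mean-midpoint of a bounded cell $C$ is
\[
\hat g(C)=(\hat g_1,m_C(\hat g_1)),\qquad \hat g_1=\frac{\int g_1\tau_C(g_1)\,dg_1}{\int\tau_C(g_1)\,dg_1}.
\]
Its mode-midpoint is $\check g(C)=(\check g_1,m_C(\check g_1))$, with $\check g_1$ defined as follows. Under A4$'$, $\check g_1=\arg\max\tau_C$. Under A5, write $C$ as an intersection of half-spaces, one for each hyperplane that meets it. Let $C^t$ be the intersection obtained when each $r_j$ is replaced by $(-B'x(t^2u_j,v_j),1)$, and put
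\begin{equation}\label{e:mode}
\check g_1=\lim_{t\downarrow0}\ \arg\max_{g_1}\frac{\tau_{C^t}(g_1)}{\|\omega_0+t^2Bg_1\|}.
\end{equation}
When $p=1$, both midpoints are the center of an interval. The following theorem, proved in Appendix~\ref{a:weak}, shows that these objects are well defined.

\begin{theorem}\label{t:limit}
Under A1--A3, the following hold almost surely.
\begin{enumerate}
\item Each bounded set meets finitely many hyperplanes. The normals $r_j$ of the hyperplanes through any one point are linearly independent.
\item Under A4, $\cF_0$ is a nonempty finite family of bounded cells.
\item Under A4$'$, $\tau_C$ has a unique maximizer for each bounded cell $C$.
\item Under A5, for each bounded cell $C$ the maximizer in (\ref{e:mode}) is unique for small $t$. Its limit exists and maximizes $\tau_C$.
\end{enumerate}
\end{theorem}

We say that \emph{there are no ties} if $\cF_0$ almost surely has one member, and in that case we put $\cF_*=\cF_0$. Under A5, define
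\[
Q^t(g)=\sum_jI_j(g)\,\ell_{\zeta_0+tW}\bigl(z(t^2u_j,v_j),\,y(t^2u_j,v_j)\bigr).
\]
The difference between the values of $Q^t$ on two cells is a definable function of $t$, so its sign is constant for small $t$. The subfamily of $\cF_0$ on which $Q^t$ is smallest is therefore the same for all small $t>0$, and we call it $\cF_*$. In either case, let $C_*$ be drawn uniformly from $\cF_*$.

We can now state the main results. For $w\in\re^{2d}$, let $\cF_n(w)$ be the family of level sets that minimize $\phi\mapsto M_n(\zeta_0+w/\sqrt n,\phi)$.

\begin{theorem}[Approximation of the minimizing level sets]\label{t:approx}
Assume A1--A4. Then
\[
\sup_h\Bigl|E\,h\bigl(\sqrt n(\tilde\zeta_n-\zeta_0),\cF_n\bigr)-E\,h\bigl(W,\cF_n(W)\bigr)\Bigr|\to0,
\]
where $h$ ranges over the measurable functions that are bounded by one and 1-Lipschitz in the first argument. In particular, the laws of $\cF_n$ and $\cF_n(W)$ are at total variation distance $o(1)$.
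\end{theorem}

\begin{theorem}[Weak convergence of the mean-midpoint]\label{t:mean}
Assume A1--A4. If A5 holds, or if there are no ties, then
\[
\bigl(\sqrt n(\tilde\zeta_n-\zeta_0),\ n(\hat\phi_n-\phi_0)\bigr)\leadsto\bigl(W,\ L\hat g(C_*)\bigr).
\]
\end{theorem}

\begin{theorem}[Weak convergence of the mode-midpoint]\label{t:mode}
Assume A1--A4. If A5 holds, or if A4$'$ holds and there are no ties, then
\[
\bigl(\sqrt n(\tilde\zeta_n-\zeta_0),\ n(\check\phi_n-\phi_0)\bigr)\leadsto\bigl(W,\ L\check g(C_*)\bigr).
\]
\end{theorem}

Under the conditions of \citet{kang}, the jumps of $Q_0$ are independent and atomless given the hyperplanes. There are then no ties, and we recover their two theorems. The next proposition, proved in Appendix~\ref{a:weak}, makes the new limits explicit in the most common cases.

\begin{proposition}\label{p:explicit}
Assume A1--A5.
\begin{enumerate}
\item Suppose that (\ref{e:holder}) holds and that, under $G_\pm$, the law of $\epsilon$ given $(X,Z)$ is atomless. Then $C_*$ is the unique member of $\cF_0$ that minimizes
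\[
Q_1(g)=\sum_{j:\,\Delta_j=0}I_j(g)\,\epsilon_j\,(W_2-W_1)'z_j.
\]
\item Suppose that (\ref{e:affine}) holds for the vector $e$ used in the local coordinates. Then the family of closures of the members of $\cF_n$ converges to $\cF_*$ in total variation. Moreover, $\check g_1$ is found by maximizing $\tau_C(g_1)$, then minimizing $\omega_0'Bg_1$ among the maximizers, and then minimizing $\|g_1\|$ among the points that remain.
\end{enumerate}
\end{proposition}

\subsection{Preliminary results}

The three lemmas below assume only A1--A3. Fix $k,K>0$. The \emph{window} $\cD_n$ consists of the observations with $n|U_i|\le K$, and $\cD_0$ consists of the Poisson points with $|u_j|\le K$. The first two lemmas are proved in Appendix~\ref{a:weak}.

\begin{lemma}\label{l:window}
\begin{enumerate}
\item The probability that the hyperplane of some observation outside the window meets $\ball_{2k}$ tends to zero as $K\to\infty$, uniformly in $n$. The same holds for the Poisson process.
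\item The windows can be coupled so that $\cD_n$ and $\cD_0$ have the same size with probability tending to one and, after relabeling, $(nU_j,X_j,Z_j,Y_j)\to(u_j,x_j,z_j,y_j)$ in probability. Under A5, one can also arrange that, with probability tending to one,
\begin{equation}\label{e:exact}
nU_j=u_j,\qquad (X_j,Z_j,Y_j)=(x,z,y)(u_j/n,v_j)\quad\text{for all $j$ in the window}.
\end{equation}
\end{enumerate}
\end{lemma}

When we use this coupling, we pass to subsequences along which the convergence is almost sure and the equalities hold eventually. For a vector of signs $s$, let
\[
C_s=\{g:\ s_j(u_j-g'r_j)\ge0\text{ for all $j$ in }\cD_0\},
\]
and let $C_{s,n}$ be the level set of $\cD_n$ with the same signs.

\begin{lemma}\label{l:stable}
Almost surely, the following hold for every $s$.
\begin{enumerate}
\item Each interior point of $C_s$ eventually lies in $C_{s,n}$. For large $n$, $C_{s,n}$ meets $\ball_k$ if and only if $C_s$ does.
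\item If $C_s$ is nonempty and bounded, then $C_{s,n}$ eventually lies in any given neighborhood of $C_s$. Also $\tau_{C_{s,n}}\to\tau_{C_s}$ uniformly, and $m_{C_{s,n}}\to m_{C_s}$ locally uniformly on $\{\tau_{C_s}>0\}$.
\end{enumerate}
\end{lemma}

The \emph{window criterion} at $w$ is the sum (\ref{e:Qn}) restricted to $\cD_n$, with $\zeta=\zeta_0+w/\sqrt n$. Among the level sets of $\cD_n$ that meet $\ball_k$, let $\cS_k(\cD_n,w)$ be the family that minimizes it. The next lemma shows that this family is insensitive to small changes in $w$, however close the competing values of the criterion are.

\begin{lemma}\label{l:anti}
On an extension of the probability space there is a vector $W^{(n)}$, distributed as $W$ and independent of $\cD_n$, such that $W^{(n)}=n^{-1/2}\sum_iS_i+o_P(1)$. For any constants $\kappa_n\downarrow0$,
\[
P\bigl\{\cS_k(\cD_n,w)=\cS_k(\cD_n,W^{(n)})\text{ whenever }\|w-W^{(n)}\|\le\kappa_n\bigr\}\to1.
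\]
\end{lemma}

\begin{proof}
Replace each observation in the window by a fresh draw from the law of an observation given $n|U|>K$. The new sample is independent of $\cD_n$. The expected number of replacements is $O(1)$ and $\|S\|\lesssim F$, so by Proposition~\ref{p:lln} the sum $\sum_iS_i$ changes by $O_P(1)$. The new normalized sum therefore converges weakly to $W$. By Strassen's theorem it is within $o_P(1)$ of a copy $W^{(n)}$ of $W$, which can be built from that sum and an independent uniform variable. This proves the first assertion.

For the second, define
\[
\chi(\kappa)=\sup_qP\{q\text{ has a zero within distance $\kappa$ of }W\},
\]
where $q$ ranges over the nonzero polynomials on $\re^{2d}$ of degree at most two. We claim that $\chi(\kappa)\to0$ as $\kappa\downarrow0$. Otherwise there are $\kappa_m\downarrow0$ and polynomials $q_m$ for which these probabilities stay above a positive constant. Normalize the coefficient vectors to length one and pass to a subsequence with $q_m\to q\ne0$. If infinitely many of the events occur, then $q(W)=0$. This has probability zero because $W$ has a density, which is a contradiction.

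Given $\cD_n$, the difference between the window criteria on two level sets is a polynomial in $w$ of degree at most two. If it vanishes identically, the two sets are tied at every $w$. Otherwise its sign is constant within distance $\kappa_n$ of $W^{(n)}$, except with conditional probability at most $\chi(\kappa_n)$. A window of size $m$ has at most $2^m$ level sets. For every $m$, the probability of failure is thus at most $P\{|\cD_n|>m\}+4^m\chi(\kappa_n)$. Let $n\to\infty$ and then $m\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{t:approx}, \ref{t:mean} and \ref{t:mode}}

\begin{proof}[Proof of Theorem~\ref{t:approx}]
Let $\tilde w=\sqrt n(\tilde\zeta-\zeta_0)$ range over the minimizers. Then $\cF_n$ is the union of the families $\cF_n(\tilde w)$ with probability tending to one. Since $M_n(\zeta_0+W/\sqrt n,\phi_0)=M_n(\theta_0)+o_P(1)$, Theorem~\ref{t:cons} also applies to the members of $\cF_n(W)$. In both cases the alternative $\theta_0^\dagger$ is excluded, because $\beta_0\ne\delta_0$.

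Fix $\eta>0$. By (\ref{e:coercive}) and Lemma~\ref{l:window}, we can choose $k$ and then $K$ so that, for large $n$, the following holds with probability at least $1-\eta$: all members of $\cF_n$ and $\cF_n(W)$ lie in $\ball_k$, and no hyperplane from outside the window meets $\ball_{2k}$.

On this event, the full sample and the window have the same criterion and the same level sets within $\ball_{2k}$. A convex set whose intersection with $\ball_{2k}$ is nonempty and contained in $\ball_k$ equals that intersection. Hence $\cF_n(w)=\cS_k(\cD_n,w)$ for $w=W$ and for every $w=\tilde w$.

By (\ref{e:linear}) and Lemma~\ref{l:anti}, with probability tending to one every $\tilde w$ is within some $\kappa_n\downarrow0$ of $W^{(n)}$, and $\cS_k(\cD_n,\tilde w)=\cS_k(\cD_n,W^{(n)})$. The pairs $(\cD_n,W^{(n)})$ and $(\cD_n,W)$ have the same law. The supremum in the theorem is therefore at most $4\eta+o(1)$.
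\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:mean} and~\ref{t:mode}]
Both midpoints are functions of the level set alone. Take a bounded Lipschitz test function of $w$ and the rescaled midpoint, and let $h$ be its average over the members of the family. Theorem~\ref{t:approx} then allows us to replace $(\sqrt n(\tilde\zeta_n-\zeta_0),\cF_n)$ by $(W,\cF_n(W))$. By its proof, we may further replace $\cF_n(W)$ by $\cS_k(\cD_n,W)$, at a cost that is arbitrarily small for suitable large $k$ and $K$.

Use the coupling of Lemma~\ref{l:window}, with $W$ independent of it. At a further arbitrarily small cost, assume that all members of $\cF_0$ lie in $\ball_k$ and that no Poisson hyperplane from outside $\cD_0$ meets $\ball_{2k}$. The sets $C_s$ that meet $\ball_k$ then correspond to the cells that meet $\ball_k$, and each member of $\cF_0$ equals one of them.

By Lemma~\ref{l:stable}, the sign vectors that compete in $\cS_k(\cD_n,W)$ are eventually exactly those for which $C_s$ meets $\ball_k$. For each of them, the window criterion converges to the value of $Q_0$ on the corresponding cell. So the minimizing sign vectors eventually belong to cells of $\cF_0$. Under A5, (\ref{e:exact}) shows that the window criterion eventually equals the value of $Q^t$ with $t=n^{-1/2}$. Under either hypothesis, therefore,
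\begin{equation}\label{e:select}
\cS_k(\cD_n,W)=\{C_{s,n}:\ C_s\in\cF_*\}\quad\text{for all large }n.
\end{equation}

Fix $C=C_s\in\cF_*$ and write $C_n=C_{s,n}$. By a change of variables, the direction of the mean-midpoint of this level set is that of
\[
\int_{C_n}(\omega_0+Bg_1/n)\,\varrho(g/n)\,dg
\]
for a continuous positive function $\varrho$. Hence the mean-midpoint is $\phi(\hat g_n/n)$, where
\[
\hat g_{1n}=\frac{\int_{C_n}g_1\varrho(g/n)\,dg}{\int_{C_n}\varrho(g/n)\,dg},\qquad \hat g_{2n}=m_{C_n}(\hat g_{1n}).
\]
Lemma~\ref{l:stable} gives $\hat g_n\to\hat g(C)$.

In the direction of $\omega_0+Bg_1/n$, the length $C_R$ equals $\tau_{C_n}(g_1)/(n\|\omega_0+Bg_1/n\|)$. So the mode-midpoint is $\phi(\check g_n/n)$, where $\check g_{1n}$ maximizes this ratio and $\check g_{2n}=m_{C_n}(\check g_{1n})$. Under A4$'$, uniform convergence and Theorem~\ref{t:limit}(3) give $\check g_n\to\check g(C)$. Under A5, the constraints whose hyperplanes miss $C$ are eventually redundant. By (\ref{e:exact}), the closure of $C_n$ is then $C^t$ with $t=n^{-1/2}$, and Theorem~\ref{t:limit}(4) gives $\check g_n\to\check g(C)$.

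Finally, $g_n\to g$ implies $n\{\phi(g_n/n)-\phi_0\}\to Lg$. Averaging over the members of (\ref{e:select}) completes both proofs.
\end{proof}

\section{Inference}\label{s:inf}

The parametric bootstrap of \citet{kang} draws the regression and change-plane components independently. By Theorem~\ref{t:sharp}(1) below, it cannot be consistent for the joint law throughout the present range of models. Subsampling \citep{pr} is consistent, and the user need not know which ties are present.

Let $\hat\theta_n=(\tilde\zeta_n,\hat\phi_n)$, and let $D_n$ multiply the regression components by $\sqrt n$ and the others by $n$. For each subset $I$ of the sample of size $b$, let $\hat\theta_I$ be the estimator computed from $I$, labeled to agree with $\hat\theta_n$.

\begin{theorem}\label{t:sub}
Assume the conditions of Theorem~\ref{t:mean}, and let $b\to\infty$ with $b/n\to0$. The empirical law of $D_b(\hat\theta_I-\hat\theta_n)$ converges weakly, in probability, to the law of $(W,L\hat g(C_*))$. The vector $\hat g(C_*)$ has a Lebesgue density. Consequently, whenever $L'a\ne0$, the subsampling confidence intervals for $a'\phi_0$ have asymptotically exact coverage.
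\end{theorem}

\begin{proof}
We use the argument of \citet{pr}. The average over $I$ of a bounded Lipschitz function of $D_b(\hat\theta_I-\theta_0)$ is a U-statistic, apart from the independent draws among tied level sets. Its variance is $O(b/n)$, and its mean converges by Theorem~\ref{t:mean}. Also $D_b(\hat\theta_n-\theta_0)=o_P(1)$. By consistency, the labeling differs from that of Section~\ref{s:est} for a fraction $o_P(1)$ of the subsets. This proves the first assertion.

Next, $C_*=C_s$ for some integer $K$ and some $s$. Given the size $m$ of $\cD_0$ and its marks, the vector $u=(u_j)$ has a density on $\re^m$. Let $A\subset\re^p$ be a null set. Let $\mathcal U$ be the set of $u\in\re^m$ for which $C_s$ is bounded with nonempty interior and $\hat g(C_s)\in A$. Replacing each $u_j$ by $u_j+h'r_j$ translates $\hat g(C_s)$ by $h$. For every $u$, the set of $h$ with $(u_j+h'r_j)_j\in\mathcal U$ is therefore null. By Fubini's theorem and translation invariance, $\mathcal U$ is null. Taking the union over $K$ and $s$ gives $P\{\hat g(C_*)\in A\}=0$.

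Thus $a'L\hat g(C_*)$ has a continuous distribution function. Both the sampling and the subsampling distribution functions converge to it uniformly, the latter in probability. The coverage statement follows.
\end{proof}

\section{Examples}\label{s:ex}

\subsection{A binary outcome}

Let $X$ be uniform on $(-1,1)$, $\phi_0=(1,0)$ and $Z=1$. Let $Y$ be binary, with $\beta_0\in(0,1/2)$ and $\delta_0=1-\beta_0$. Conditions A1--A5 hold with $V=Y$. By (\ref{e:ell}), for small $t$ the field $Q^t$ is a positive multiple of
\[
\sum_jI_j(g)(2y_j-1)-t(W_1+W_2)\sum_jI_j(g).
\]
The first sum is a two-sided random walk with steps $\pm1$, whose minimum is attained more than once with positive probability. The second sum increases by one from each cell to the next. So $C_*$ is the rightmost minimizing cell if $W_1+W_2>0$, and the leftmost if $W_1+W_2<0$.

\subsection{A binary change-plane covariate}\label{s:binary}

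In Model 2 of \citet{kang}, $X$ has a uniform coordinate and a binary coordinate $A$, and $\omega_0=(1,-1)'/\sqrt2$. They note that their limit for the mode-midpoint does not apply there. Take $e=(\sqrt2,0)'$ and $B=(0,1)'$, so that $R=(-A,1)$. Every cell is a parallelogram $\{g_2\in T_0,\ g_2-g_1\in T_1\}$, where the intervals $T_0$ and $T_1$ almost surely have different lengths. The graph of $\tau_C$ is a symmetric trapezoid whose top has length $\bigl||T_0|-|T_1|\bigr|$. Since $\omega_0'B<0$, Proposition~\ref{p:explicit}(2) selects the right end of the top:
\[
\check g_1=\hat g_1+\tfrac12\bigl||T_0|-|T_1|\bigr|.
\]
The mode-midpoint thus has a limit, which is always displaced to the same side of the limit of the mean-midpoint.

\subsection{Dependence and failure of convergence}

\begin{theorem}\label{t:sharp}
Each of the following occurs in a model that satisfies A1--A4, with bounded covariates and continuous errors independent of them.
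\begin{enumerate}
\item A5 holds, and $\hat g(C_*)$ is not independent of $W$.
\item $n(\hat\phi_n-\phi_0)$ has no limiting distribution.
\item Conditions C1--C5 of \citet{kang} hold, and $n(\check\phi_n-\phi_0)$ has no limiting distribution.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $X$ be uniform on $(-1,1)$ and $\phi_0=(1,0)$. Let $Z=(1,A)$, where $A$ is a treatment indicator with $P(A=0)=\pi$. Take $\beta_0=(0,0)$ and $\delta_0=(0,1)$. Let $\epsilon$ have a density on $(-1/2,1/2)$, with mean zero and $\kappa\equiv P(\epsilon<0)-P(\epsilon>0)\ne0$. Take $X$, $A$ and $\epsilon$ independent.

Moving away from the origin, each treated point adds $1\pm2\epsilon_j>0$ to $Q_0$. So $\cF_0$ consists of the cells between the nearest treated points on the two sides of zero. Let $\sigma$ be the sign of the first coordinate of $W_2-W_1$. By Proposition~\ref{p:explicit}(1), $C_*$ minimizes $\sigma\sum_jI_j(g)\epsilon_j$ over these cells.

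We compute $P_\sigma=P\{\hat g(C_*)>0\mid\sigma\}$ according to the number of control points between those two treated points. The center of the cell containing zero is symmetric and independent of the marks, taken in the order of the points.
\begin{itemize}
\item With no control point, the conditional probability is $1/2$.
\item With probability $\pi(1-\pi)^2$ there is one, on the right. It is crossed when $\sigma\epsilon_j<0$, which gives $\frac12+\frac12P(\sigma\epsilon<0)$.
\item With the same probability there is one, on the left. It is crossed when $\sigma\epsilon_j>0$, which gives $\frac12P(\sigma\epsilon<0)$.
\end{itemize}
The remaining event has probability $3\pi^2-2\pi^3$. Hence
\begin{equation}\label{e:diff}
\bigl|P_1-P_{-1}-\pi(1-\pi)^2\kappa\bigr|\le3\pi^2,
\end{equation}
and $P_1\ne P_{-1}$ for small $\pi>0$.

(2) Put $\psi(u)=(-1)^m$ for $1/(m+1)!<|u|\le1/m!$, and $n_m=\lceil m!\sqrt m\,\rceil$. If $U$ is uniform on $(-1,1)$ and $K$ is fixed, then with probability tending to one every observation in $\cD_{n_m}$ has $\psi(U_i)=(-1)^m$. Modify the model in (1) by taking
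\[
Z=\bigl(1,\ A+(1-A)\psi(X)|X|^{1/4}\bigr).
\]
Conditions A1--A4 still hold. Along even $m$ and along odd $m$, (\ref{e:exact}) holds for the definable map in which $\psi$ is replaced by the constant $\sigma=(-1)^m$. The proofs of Theorems~\ref{t:mean} and~\ref{t:mode} use nothing else from A5, so they apply along each of these subsequences. By (\ref{e:ell}), a control point has weight $2\sigma t^{1/2}|u_j|^{1/4}\epsilon_j+o(t^{1/2})$ in $Q^t$. The computation of (\ref{e:diff}) is unchanged, and it shows that the two subsequential limits differ.

(3) Let $U$ be uniform on $(-1,1)$, $A$ Bernoulli$(1/2)$ and $\epsilon$ standard normal, all independent. Take $X=(U,\,A+\psi(U)U)$, $\omega_0=(1,0)'$, $\gamma_0=0$, $Z=1$ and $\beta_0\ne\delta_0$. Under $G$ we have $X=(0,A)$, and C1--C5 hold. Along the subsequence with $(-1)^m=\sigma$, the window satisfies (\ref{e:affine}) with $e=(1,\sigma)'$. Take $B=(-\sigma,1)'/\sqrt2$. Then $R=(-A/\sqrt2,1)$ in the window and $Lg=(0,g_1/\sqrt2,g_2)$. Neither $L$ nor the law of $C_*$ depends on $\sigma$.

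As in Section~\ref{s:binary}, $\tau_{C_*}$ is largest on an interval of positive length. Since $\omega_0'B=-\sigma/\sqrt2$, Proposition~\ref{p:explicit}(2) selects its right end when $\sigma=1$ and its left end when $\sigma=-1$. The two limits differ.
\end{proof}

\section{Discussion}\label{s:disc}

The least squares change-plane estimator has rate $n$ as soon as the jump spans the plane. When $Q_0$ has ties, however, it need not behave as though the regression parameters were known. Their estimation error can choose among the tied level sets, and Theorem~\ref{t:approx} describes this effect under A1--A4 alone. Convergence to a single law cannot hold in that generality, by Theorem~\ref{t:sharp}, but it does hold for the usual designs.

Our results concern independent observations, one plane and a fixed model. They do not cover the dependent data and multiple planes of \citet{yanchen}, and the coverage in Theorem~\ref{t:sub} is pointwise in the model. When A4 fails, we have shown that the $n$-rate is lost but have not derived a limit at a slower rate. For a scalar threshold with a kink the rate is $n^{1/3}$ \citep{hls}. A plane with a jump on one categorical stratum and a kink on another should combine the two rates, and we leave its limiting distribution open.

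\appendix

\section{Proofs of Section \ref{s:rate}}\label{a:rate}

\begin{proof}[Proof of Theorem~\ref{t:cons}]
Write $\|\cdot\|_n$ for the empirical $L_2$ norm. Given the covariates, every vector of sample values of $\mu_\theta-\mu_{\theta_0}$ lies in one of at most $(n+1)^{p+1}$ subspaces of dimension at most $2d+1$. Let $\pi_n$ be the largest $\|\cdot\|_n$-norm of the projection of $(\epsilon_i)$ onto one of them.

Split $\epsilon$ into the conditionally centered versions of $\epsilon\ind\{|\epsilon|\le M\}$ and $\epsilon\ind\{|\epsilon|>M\}$. Hoeffding's inequality, applied to an orthonormal basis of each subspace, shows that the first part contributes $O_P(\sqrt{\log n/n})$ to $\pi_n$. The second contributes at most its own empirical norm, whose mean square is at most $E[\epsilon^2\ind\{|\epsilon|>M\}]$. Hence $\pi_n=o_P(1)$.

If $M_n(\theta)\le M_n(\theta_0)+\kappa_n$, then
\[
\|\mu_\theta-\mu_{\theta_0}\|_n^2\le2\pi_n\|\mu_\theta-\mu_{\theta_0}\|_n+\kappa_n.
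\]
The functions $1\wedge|\mu_\theta-\mu_{\theta_0}|$ are sums of products of members of bounded VC-subgraph classes, so they form a Glivenko--Cantelli class. Thus $P(1\wedge|\mu_\theta-\mu_{\theta_0}|)=o_P(1)$ uniformly over such $\theta$. It remains to show that any sequence $\theta_m$ with $\mu_{\theta_m}\to\mu_{\theta_0}$ in probability has a subsequence converging to $\theta_0$ or $\theta_0^\dagger$.

Pass to a subsequence with $\omega_m\to\omega$ and $\gamma_m\to\gamma\in[-\infty,\infty]$. Let $O=\{x:\omega'x<\gamma\}$. Then $\beta_m'Z\ind\{X\in O\}\to\mu_{\theta_0}\ind\{X\in O\}$ in probability. A finite-dimensional space of random variables is closed under convergence in probability. So for some $b$ we have $\mu_{\theta_0}=b'Z$ almost surely on $\{X\in O\}$.

The open set $\{x\in O,\ (b-\beta_0)'z\ne0\}$ is then $G_u$-null for almost every small $u<0$. By the portmanteau theorem it is $G$-null. Using $u>0$ gives the same conclusion with $\delta_0$ in place of $\beta_0$. Therefore $G\{X\in O,\Delta\ne0\}=0$. The same argument applies to $\{x:\omega'x>\gamma\}$. By A4, $\gamma$ is finite and $\omega'x=\gamma$ on the whole plane, so $(\omega,\gamma)=\pm\phi_0$.

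If the sign is positive, then $(\beta_m-\beta_0)'Z\ind\{U<0\}\to0$ in probability. As $\Gamma_-$ is nonsingular, $\beta_m\to\beta_0$, and likewise $\delta_m\to\delta_0$. If the sign is negative, the same reasoning gives $\theta_m\to\theta_0^\dagger$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:drift}]
By A1, $E[J(g)\ell_{\zeta_0}]=E[|J(g)|\Delta^2]$. Let $g_m=\rho_ma_m$ with $\rho_m\downarrow0$, $\|a_m\|=1$ and $a_m\to a$. For fixed $K$ and large $m$,
\[
\frac{E[|J(g_m)|\Delta^2]}{\rho_m}\ge\int_{-K}^Kf(\rho_ms)\,E\bigl[\Delta^2\ind\{0<s<a_m'R\text{ or }a_m'R<s<0\}\,\big|\,U=\rho_ms\bigr]\,ds.
\]
The function inside the expectation is nonnegative and lower semicontinuous in $(a_m'R,\Delta)$. Apply A2 and Fatou's lemma, and then let $K\to\infty$. The lower limit of the left side is at least $f_0E_G[\Delta^2|a'R|]$, which is positive by A4. Compactness of the unit sphere completes the proof.
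\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lln}]
Split $\{N>y\}$ into the events $\{2^jy<N\le2^{j+1}y\}$, $j\ge0$. Since $H$ is nonincreasing in each argument,
\begin{equation}\label{e:tail}
P\{|U|\le rN,\,F>x,\,N>y\}\le r\sum_{j\ge0}2^{j+1}y\,H(x,2^jy)\le4r\int_{y/2}^\infty H(x,s)\,ds.
\end{equation}
Hence $P\{|U|\le rN,F>x\}\le rH_1(x)$, where $H_1(x)=4\int_0^\infty H(x,s)\,ds$ is nonincreasing and integrable. Integrating over $x$ proves the first assertion.

For the second, put $m_j=2^jk$ and $\rho_j=m_j/n$. Consider the shell $\rho_j/2\le\|g\|\le\rho_j$ for $j\ge1$. On it, $J(g)$ vanishes outside $A_j=\{|U|\le\rho_jN\}$. We truncate to $\{F\le m_j\}$ on this shell. The probability that the truncation affects some observation on some shell is at most
\[
\sum_{j\ge1}m_jH_1(m_j)\le2\int_k^\infty H_1(x)\,dx.
\]
The truncation changes the mean by at most a constant times $\rho_j\{m_jH_1(m_j)+\int_{m_j}^\infty H_1\}$. Once $k$ is large, this is below $\eta\rho_j/4$ for all $j$.

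For a pointwise measurable VC-subgraph class with envelope $\bar F$, the supremum of $|\ep_n-P|$ has second moment at most a constant times $n^{-1}E\bar F^2$, where the constant depends only on the VC index \citep[Theorems 2.6.7 and 2.14.1]{vw}. The truncated functions $hJ(g)\ind\{F\le m_j\}$ form such a class, with index bounded in terms of $p$. Its envelope satisfies
\[
E\bar F^2\lesssim E[F^2\ind\{F\le m_j\}\ind_{A_j}]\le2\rho_j\int_0^{m_j}xH_1(x)\,dx.
\]
By Chebyshev's inequality, the probability that the truncated supremum exceeds $\eta\rho_j/4$ for some $j$ is at most a constant times
\[
\eta^{-2}\sum_{j\ge1}m_j^{-1}\int_0^{m_j}xH_1(x)\,dx\le2\eta^{-2}\int_0^\infty\Bigl(1\wedge\frac xk\Bigr)H_1(x)\,dx.
\]
Both probability bounds are free of $n$ and tend to zero as $k\to\infty$.
\end{proof}

\section{Proofs of Section \ref{s:weak}}\label{a:weak}

\begin{proof}[Proof of Lemma~\ref{l:window}]
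(1) A hyperplane can meet $\ball_{2k}$ only if $n|U|\le2kN$. By (\ref{e:tail}),
\[
nP\{K<n|U|\le2kN\}\le8k\int_{K/(4k)}^\infty H(1/2,s)\,ds,
\]
which tends to zero as $K\to\infty$. Letting $r\downarrow0$ in A3 and using the portmanteau theorem gives $f_0G_\pm\{F>x,N>y\}\le H(x,y)$. Hence
\begin{equation}\label{e:moment}
E_{G_\pm}(FN)<\infty.
\end{equation}
The corresponding expected number of Poisson hyperplanes is at most $2f_0E_G(2kN-K)_+$, which also tends to zero.

(2) The size of $\cD_n$ is binomial, and it converges in total variation to the Poisson law with mean $2Kf_0$. Given the size, the points are i.i.d. For one point, the density of $nU$ converges uniformly to the uniform density on $[-K,K]$. Given $nU=u$, the mark has law $G_{u/n}$. So the law of one point converges weakly to that of one point of $\cD_0$, and the Skorokhod representation gives the coupling. Under A5, generate the mark from $V\sim\nu_{u/n}$. Then $(nU,V)$ converges in total variation, and a maximal coupling gives (\ref{e:exact}).
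\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}(1)]
The expected number of hyperplanes that meet $\ball_k$ is $2kf_0E_G\|R\|$, which is finite by (\ref{e:moment}). Suppose that $\sum_jc_jr_j=0$ is a nontrivial relation among the normals in a window. If the hyperplanes involved have a common point, then $\sum_jc_ju_j=0$. This has probability zero, because the $u_j$ have a joint density given the marks.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:stable}]
(1) An interior point of $C_s$ satisfies all the inequalities strictly, so it eventually lies in $C_{s,n}$. By Theorem~\ref{t:limit}(1), a nonempty $C_s$ is the closure of its interior. Its distance from the origin is either zero or the distance to an intersection of hyperplanes. Given the marks, the square of the latter is a positive definite quadratic form in some of the $u_j$. So the distance almost surely differs from $k$. If $C_s$ meets $\ball_k$, it therefore has an interior point there. If it does not, then by compactness neither does $C_{s,n}$ for large $n$.

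(2) Suppose that $C_{s,n}$ has a point at distance at least $\eta>0$ from $C_s$ for infinitely many $n$. Join this point to a fixed interior point of $C_s$. By convexity, $C_{s,n}$ then has a point at distance exactly $\eta$. Any limit of such points satisfies the inequalities that define $C_s$, which is a contradiction. Finally, the section of $C_s$ over $g_1$ has endpoints
\[
\max_{j:\,s_j=-1}(u_j+g_1'B'x_j)\quad\text{and}\quad\min_{j:\,s_j=1}(u_j+g_1'B'x_j).
\]
The corresponding functions for $C_{s,n}$ converge to these uniformly on compact sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}(2)--(4)]
(2) Almost surely no hyperplane contains a rational point. By Lemma~\ref{l:window}, the values of $Q_n(\cdot;\zeta_0)$ at finitely many rational points converge jointly in law to those of $Q_0$. Then (\ref{e:coercive}) and the portmanteau theorem give
\[
\lim_{k\to\infty}P\{Q_0(g)\ge c\|g\|\text{ for all rational $g$ with }\|g\|>k\}=1.
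\]
On this event, $Q_0$ is positive on every cell that is not contained in $\ball_k$. The remaining cells are finite in number, and $Q_0(0)=0$.

(3) Under A4$'$, any $p$ of the $r_j$ are almost surely linearly independent. Write $C=C_s$ for a large window. Maximizing $\tau_C/2$ amounts to maximizing $\lambda(g)=\min_js_j(u_j-g'r_j)$ over $g$. At a maximizer $g^*$ there are convex weights $\alpha_j$, supported on the indices that attain the minimum, with $\sum_j\alpha_js_jr_j=0$. At least $p+1$ of the weights are positive. For any maximizer $g$,
\[
\sum_j\alpha_js_j(u_j-g'r_j)=\lambda(g^*),
\]
and each $s_j(u_j-g'r_j)$ is at least $\lambda(g^*)$. So $(g-g^*)'r_j=0$ whenever $\alpha_j>0$, and $g=g^*$.

(4) The argument for Lemma~\ref{l:stable}(2) shows that, as $t\downarrow0$, $C^t$ eventually lies in any neighborhood of $C$ and $\tau_{C^t}\to\tau_C$ uniformly. The numerator in (\ref{e:mode}) is concave where it is positive. The denominator is strictly convex, since $\omega_0+t^2Bg_1$ ranges over an affine hyperplane that misses the origin. Let $\lambda>0$ be the maximal ratio. The numerator minus $\lambda$ times the denominator is strictly concave on the convex set $\{\tau_{C^t}>0\}$ and has maximum zero. Hence the maximizer is unique. It is a bounded definable function of $t$, so it converges. By uniform convergence its limit maximizes $\tau_C$.
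\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:explicit}]
(1) We have $\ell_{\zeta_0}(z_j,y_j)=\mathrm{sgn}(u_j)\Delta_j^2-2\epsilon_j\Delta_j$. The $\epsilon_j$ are independent and atomless given all the $(u_j,x_j,z_j)$. Almost surely, therefore, two cells have the same value of $Q_0$ only if every hyperplane separating them has $\Delta_j=0$. For such $j$, (\ref{e:ell}) and (\ref{e:holder}) show that the weight in $Q^t$ is
\begin{equation}\label{e:silent}
2t\,\epsilon_j(W_2-W_1)'z_j+o(t).
\end{equation}
Almost surely $(W_2-W_1)'z_j\ne0$ for all $j$. Hence $Q_1$ takes distinct values on the members of $\cF_0$, and it orders them as $Q^t$ does for small $t$.

(2) Since $B'e=0$, (\ref{e:affine}) and (\ref{e:exact}) give $R_j=r_j$ in the window. The closure of $C_{s,n}$ is then $C_s$. Convergence in total variation follows from Theorem~\ref{t:approx} and (\ref{e:select}).

We also have $C^t=C$. The rest is the exact perturbation property of linear programs \citep{mm}, which we verify directly. The function $\tau_C$ is concave and piecewise affine on the projection of $C$. Let $\tau^*$ be its maximum and $A$ the polytope on which it is attained. On the projection, $\tau_C(g_1)\le\tau^*-c'\,\mathrm{dist}(g_1,A)$ for some $c'>0$. The denominator in (\ref{e:mode}) is $t^2$-Lipschitz and at least $1/\|e\|$. For small $t$, moving a point outside $A$ to its nearest point in $A$ therefore increases the ratio.

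On $A$, maximizing the ratio means minimizing $2\omega_0'Bg_1+t^2\|g_1\|^2$. By the same argument, for small $t$ the solution lies on the face of $A$ where $\omega_0'Bg_1$ is smallest. It is the point of least norm on that face.
\end{proof}

\section{Proof of Theorem \ref{t:nec}}\label{a:nec}

(1) Let $\vartheta(x)$ be the total variation distance between the laws of $\epsilon$ and $\epsilon+x$. It is bounded and continuous, with $\vartheta(0)=0$. The distance between the two laws of the sample is at most $nE[|J(ka/n)|\,\vartheta(\Delta)]$. By (\ref{e:tail}), the contribution of $\{n|U|>K\}$ tends to zero as $K\to\infty$, uniformly in $n$. The rest is at most
\[
\int_{-K}^Kf(s/n)\,E\bigl[\vartheta(\Delta)\ind\{|s|\le k|a'R|\}\,\big|\,U=s/n\bigr]\,ds.
\]
For $s\ne0$, the function inside the expectation is bounded, upper semicontinuous and zero $G$-almost surely. So the integral tends to zero. The two parameters are at distance $(k\|La\|+o(1))/n$, and $k$ is arbitrary, which rules out a uniform $n$-rate.

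(2) The proof of (\ref{e:linear}) applies to any minimizer in $\ball_k$, without A4. Fix $k'>k$ and take $K$ large. Outside an event of small probability, a minimizing level set contained in $\ball_k$ belongs to $\cS_{k'}(\cD_n,W^{(n)})$, by Lemmas~\ref{l:window}(1) and~\ref{l:anti}. Now apply the coupling and Lemma~\ref{l:stable}, and let $K\to\infty$. The upper limit of the probability in the theorem is at most the probability of the following event: some cell contained in $\ball_k$ minimizes $Q^t$, for all small $t$, among the cells that meet $\ball_{k'}$. Only finitely many cells lie in $\ball_k$, and $k'$ is arbitrary. It is therefore enough to show that, almost surely, each bounded cell has a competitor on which $Q^t$ is strictly smaller for all small $t$.

If $a'R=0$ almost surely under $G$, there is no bounded cell. Otherwise fix a rational $g$ and follow the ray $g+sa$, $s\ge0$. Every hyperplane that it crosses has $a'r_j\ne0$, and hence $\Delta_j=0$. By (\ref{e:silent}),
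\[
Q^t(g+sa)-Q^t(g)=2t\{Q_1(g+sa)-Q_1(g)\}+o(t).
\]
Given $W$, the term in braces is a compound Poisson process in $s$ with rate $f_0E_G|a'R|$. Its steps have the form $\mathrm{sgn}(a'R)\,\epsilon\,(W_2-W_1)'Z$, where $(X,Z)$ has the law $G$ reweighted by $|a'R|$ and $\epsilon$ is independent of it. The steps are integrable by (\ref{e:moment}). They have mean zero and, for almost every $W$, are not identically zero. Such a random walk has lower limit $-\infty$ almost surely \citep[Section XII.2]{feller}. Every cell has a rational interior point, so the proof is complete.\qed

\end{document}
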